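\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{theorem}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lm]{Definition}
\newtheorem{ex}[lm]{Example}
\newtheorem{remark}[lm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\title{Infinite friezes from dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which infinite friezes, periodic or not, come from dissections of an infinite strip into polygons of arbitrary sizes. The role of the positive integers is taken by the positive cone of a tensor product of Verlinde rings, and there is one further, explicit obstruction. For finite friezes this obstruction is absent, which settles the problem of characterizing the friezes of dissected polygons.
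\end{abstract}

\maketitle

\section*{Introduction}

A frieze is an array of staggered rows of positive numbers, bordered by zeros and ones, in which each diamond of neighboring entries has determinant one. The notion goes back to Coxeter \cite{cox}. Conway and Coxeter \cite{coco} proved that the finite friezes of integers correspond to triangulated polygons: the first non-trivial row, called the quiddity row, counts the triangles at each vertex. The remaining rows count matchings between vertices and triangles \cite{bci}.

Friezes with infinitely many rows were introduced by Tschabold \cite{tschabold}. The main theorem of Baur, Parsons and Tschabold \cite{bpt} says that the infinite friezes of integers are exactly those given by triangulations of an infinite strip, that annuli suffice for the periodic ones, and that the entries are again matching numbers. Smith \cite{smith} refined this to a bijection, and Short \cite{short} gave a version in terms of the Farey graph.

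Holm and J{\o}rgensen \cite{hj} attached a finite frieze to every dissection of a polygon, by letting a $p$-gon contribute $\lambda_p=2\cos(\pi/p)$ at each of its vertices. They showed that dissections into $p$-gons, for one fixed $p$, give precisely the finite friezes whose quiddity row consists of integer multiples of $\lambda_p$. Cuntz, Holm and J{\o}rgensen \cite{chj} recently proved the corresponding statement for infinite friezes and the strip, thereby extending \cite{bpt} from $p=3$ to any fixed $p$.

When polygons of different sizes are mixed, the analogous statement is false. A frieze whose quiddity entries are sums of numbers $\lambda_p$ need not come from a dissection. The problem of characterizing those that do was left open in \cite{hj}. It is raised explicitly in \cite{bftwz}, where several natural answers are ruled out already for triangles and quadrilaterals. The closest earlier work is that of Banaian and Chen \cite{bc}. They give an algorithm deciding whether a \emph{periodic} frieze comes from a dissected polygon, punctured disc or annulus, together with weighted matching formulas, and they suggest studying the non-periodic case.

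In this article we characterize the friezes of arbitrary dissections, with no assumption of periodicity and no restriction on the sizes of the polygons. The idea is to compute the frieze in a finer ring. The numbers $\lambda_p$ are linearly independent, so a quiddity row made of their sums lifts uniquely to the tensor product of the Verlinde rings of $\mathrm{SL}_2$. This ring has a distinguished basis, and we call the frieze \emph{effective} if all entries of the lift have non-negative coordinates. We prove that
\begin{itemize}
\item a finite frieze comes from a dissected polygon if and only if it is effective;
\item an infinite frieze comes from a dissected strip if and only if it is effective and contains no \emph{jam}.
\end{itemize}
A jam is an explicit finite pattern, described in Definition~\ref{def:jam}. When a single $p$ is involved, every frieze is effective and jams cannot occur. The realization theorems of \cite{coco,bpt,hj,chj} are therefore special cases.

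The article is arranged as follows. Section~\ref{sec:prelim} introduces effective friezes. Section~\ref{sec:ears} contains the main estimate: an entry $1$ in an effective frieze forces an ear in the quiddity row (Theorem~\ref{thm:ear}). In Section~\ref{sec:matchings} we show, by a matching formula, that dissections give effective friezes (Theorem~\ref{thm:matchings}). Finite friezes are classified in Section~\ref{sec:finite} (Theorem~\ref{thm:finite}) and infinite ones in Section~\ref{sec:infinite} (Theorem~\ref{thm:main}). Lastly, Section~\ref{sec:periodic} shows that a periodic frieze realized in the strip is also realized in an annulus or a punctured disc, after doubling the period (Theorem~\ref{thm:periodic}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Friezes}

\begin{defn}
An \emph{infinite frieze} is a family $\F=(f_{ij})_{i\le j}$ of real numbers, indexed by integers, such that $f_{ii}=0$, $f_{i,i+1}=1$, and for all $i<j$,
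\[
f_{ij}>0,\qquad f_{ij}f_{i+1,j+1}-f_{i+1,j}f_{i,j+1}=1 .
\]
A \emph{finite frieze of order $N\ge3$} is defined in the same way for $0\le j-i\le N$, with the displayed conditions imposed for $0<j-i<N$, and with $f_{i,i+N-1}=1$, $f_{i,i+N}=0$. The \emph{quiddity row} is the sequence $(f_{i-1,i+1})_{i\in\ZZ}$.
\end{defn}

The entry $m_{ij}$ of \cite{bpt} is our $f_{i-1,j+1}$. Over any commutative ring, \emph{continuants} are defined by $K(\varnothing)=1$, $K(a_1)=a_1$ and
\[
K(a_1,\dots,a_n)=a_nK(a_1,\dots,a_{n-1})-K(a_1,\dots,a_{n-2}).
\]
We use the following classical facts. Continuants are invariant under reversal. For sequences $\bu,\bw$, possibly empty, and ring elements $a,a'$,
\begin{align}
K(\bu,a+a',\bw)&=K(\bu,a,\bw)+a'K(\bu)K(\bw),\label{eq:add}\\
K(\bu,a+a',\bw)&=K(\bu,a)K(\bw)+K(\bu)K(a',\bw),\label{eq:split}\\
1&=K(a,\bw)K(\bw,a')-K(\bw)K(a,\bw,a').\label{eq:det}
\end{align}
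Identity \eqref{eq:add} is the formula of \cite[Theorem 2.1]{bpt}. The entry $f_{ij}$, $i<j$, of a frieze is the continuant of the quiddity entries in positions $i+1,\dots,j-1$. Continuants indexed in this way satisfy the Ptolemy relation
\begin{equation}\label{eq:ptolemy}
f_{ik}f_{jl}=f_{ij}f_{kl}+f_{il}f_{jk}\qquad(i<j<k<l).
\end{equation}

\subsection{Verlinde rings}
For each $p\ge3$ take a variable $x_p$, and define $[0]_p=0$, $[1]_p=1$, $[k+1]_p=x_p[k]_p-[k-1]_p$. Writing $a^{(n)}$ for a sequence of $n$ copies of $a$, we have $K(x_p^{(n)})=[n+1]_p$. Put
\[
R=\ZZ[x_3,x_4,\dots]\big/\big([p]_p : p\ge3\big).
\]
This is the tensor product of the Verlinde rings $\ZZ[x_p]/([p]_p)$; see \cite{egno}. Using these rings in place of the numbers $\lambda_p$ is a known device in the theory of Coxeter groups, cf.\ \cite{bh}.

The products $\prod_p[k_p]_p$, with $1\le k_p\le p-1$ and almost all $k_p=1$, form a $\ZZ$-basis of $R$. Coefficients will always refer to this basis, and $R_+$ is the set of elements with non-negative coefficients. In $R$ we have $[p+k]_p=-[p-k]_p$ for $0\le k\le p$. For $1\le j,k\le p-1$ we have the truncated Clebsch--Gordan rule
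\[
[j]_p[k]_p=\sum_l\,[l]_p,\qquad l=|j-k|+1,\ |j-k|+3,\ \dots,\ \min(j+k,\,2p-j-k)-1 .
\]
Hence $R_+$ is closed under multiplication. The element $g_p=[p-1]_p$ satisfies $g_p[k]_p=[p-k]_p$ and $g_p^2=1$, and
\begin{equation}\label{eq:coef}
\text{the coefficient of $g_p$ in $[j]_p[k]_p$ is $1$ if $j+k=p$, and $0$ otherwise.}
\end{equation}
Let $\dim\colon R\to\mathbb R$ be the ring homomorphism with $\dim x_p=\lambda_p$. We have $\dim[k]_p=\sin(k\pi/p)/\sin(\pi/p)$. This equals $1$ for $k=1,p-1$ and exceeds $1$ for $2\le k\le p-2$.

The next lemma is a standard application of Gauss sums.

\begin{lm}\label{lm:independent}
The numbers $\lambda_p$, $p\ge3$, are linearly independent over $\mathbb Q$.
\end{lm}

\begin{proof}
Let $n_p=p$ for odd $p$ and $n_p=2p$ for even $p$. These numbers are distinct, and $\lambda_p=\pm(\zeta+\zeta^{-1})$ for a primitive $n_p$-th root of unity $\zeta$. Given a non-trivial relation, choose $p$ occurring in it with $n=n_p$ maximal. Then $n\ge5$ and $n\not\equiv2\pmod4$.

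There is an even primitive Dirichlet character $\chi$ modulo $n$. Indeed, primitive characters exist modulo every prime power other than $2$, and both parities occur except modulo $3$ and $4$. This leaves only $n=12$, where we multiply the two odd characters.

Let $m$ be a common multiple of the $n_q$ involved, and let $\sigma_a$ be the automorphism raising $m$-th roots of unity to the power $a$. Apply $\sum_{a\in(\ZZ/m)^\times}\chi(a)\sigma_a$ to the relation. If $n_q<n$, then $\chi$ is non-trivial on the subgroup $a\equiv1\pmod{n_q}$, which fixes $\lambda_q$, so $\lambda_q$ is sent to $0$. Since $\chi$ is even, $\lambda_p$ is sent to a non-zero multiple of the Gauss sum of $\chi$. That sum is non-zero, a contradiction.
\end{proof}

\subsection{Effective friezes}
Let $\Lambda\subset R$ be the set of non-zero finite sums $a=\sum_pa(p)x_p$ with $a(p)\in\ZZ_{\ge0}$. Its elements are called \emph{letters}. We say that $a$ \emph{contains} $a'$ if $a(p)\ge a'(p)$ for all $p$. The letters $x_p$ are \emph{simple}, and all other letters are \emph{nodes}. A \emph{word} is a finite sequence of letters, and subwords always consist of consecutive letters.

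\begin{defn}
A frieze is \emph{of type $\Lambda$} if its quiddity row is $(\dim a_i)_i$ with $a_i\in\Lambda$. The $a_i$ are unique by Lemma~\ref{lm:independent}, and we also call $(a_i)_i$ the quiddity row. The frieze is \emph{effective} if it is of type $\Lambda$ and
\[
\hat f_{ij}:=K(a_{i+1},\dots,a_{j-1})\in R_+
\]
for all $i<j$ (with $j-i<N$ if the frieze is finite of order $N$).
\end{defn}

From now on we abbreviate
\[
t=x_3,\qquad x=x_4,\qquad g=g_4,\qquad b_p=x_p+t\ \ (p\ge4),\qquad b=b_4,\qquad c=2x+t .
\]
Thus $t^2=g^2=1$, $gx=x$ and $x^2=1+g$.

\begin{ex}\label{ex:octagon}
The quiddity row alternating between $\sqrt2$ and $1+\sqrt2$ defines a finite frieze of order $8$. All its entries lie in $\ZZ_{\ge0}+\ZZ_{\ge0}\sqrt2$, yet it comes from no dissection \cite[Proposition 1]{bftwz}. The lift detects this, since
\[
K(b,x,b,x,b)=x+2t-tg\notin R_+ .
\]
The negative term is invisible in the corresponding real entry $1+\sqrt2$.
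\end{ex}

\section{Ears in quiddity rows}\label{sec:ears}

A word is \emph{effective} if the continuants of all its subwords lie in $R_+$. It is \emph{pure} if all its letters are multiples of one $x_p$. To treat both situations at once, we call a word \emph{good} if it is effective or pure, and $\dim K(\bu)>0$ for all its subwords $\bu$. An \emph{ear} is a subword $x_p^{(p-2)}$. For a word $(a_1,\dots,a_n)$ we use the notation $\hat f_{ij}$ and $f_{ij}=\dim\hat f_{ij}$ for $0\le i<j\le n+1$.

We begin with some local consequences of effectiveness. The first of them appears in \cite{bc} as a necessary condition for realizability.

\begin{lm}\label{lm:local}
In an effective word, the following statements and their mirror images hold.
\begin{enumerate}
\item[(a)] Any two adjacent letters contain a common $x_p$.
\item[(b)] If $(x_p^{(d-1)},a,x_p^{(e-1)})$ is a subword, with $2\le d,e\le p-2$ and $a(p)=1$, then $d+e\le p$.
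\item[(c)] If $(a,x_p^{(d-1)},b_p,x_p^{(e-1)})$ is a subword, with $d,e\ge2$ and $d+e=p$, then $a$ contains $x_p+t$. If this subword is followed by $b_p$, then $a$ contains $2x_p+t$.
\item[(d)] If $(a,b,x,b,x)$ is a subword, then $a$ contains $x$.
\item[(e)] Neither $(x,b,b,x,b,x,c)$ nor $(x,b,x,b,x,c,x,b,x)$ is a subword.
\end{enumerate}
\end{lm}

\begin{proof}
(a) The coefficient of $1$ in $aa'-1$ is $\sum_pa(p)a'(p)-1$.

In (b) and (c) we put $\alpha=a-x_p$, which lies in $\Lambda\cup\{0\}$ by (a). We omit the index $p$ from brackets and expand using \eqref{eq:add}.

(b) If $d+e>p$, shorten the subword so that $d+e=p+1$. Its continuant is $[p+1]+\alpha[d][e]$. As $\alpha(p)=0$, the coefficient of $g_p$ is $-1$.

(c) The continuant of the subword is
\[
[p+1]+\alpha[p]+t[d+1][e]+\alpha t[d][e].
\]
By \eqref{eq:coef}, the coefficient of $g_p$ is $\alpha(3)-1$, so $\alpha(3)\ge1$. After appending $b_p$, the continuant is
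\[
[p+2]+(\alpha+t)[p+1]+t[d+1][e+1]+\alpha t[d][e+1]+[d+1][e]+\alpha[d][e].
\]
Using $x_p[d]=[d-1]+[d+1]$, the coefficients of $tg_p$ in these six terms are
\[
0,\quad-\alpha(3)-1,\quad0,\quad\alpha(p),\quad0,\quad\alpha(3).
\]
Their sum is $\alpha(p)-1$, so $\alpha(p)\ge1$.

(d) We have $K(a,b,x,b,x)=a(1+tx)-t-tg$, and the coefficient of $tg$ is $a(4)-1$.

(e) The continuants of the successive initial segments of the two words are
\begin{gather*}
x,\quad g+tx,\quad x+t+2tg,\quad 1+2tx,\quad 2x+2t,\quad 1+2g,\quad 4x+2tg-t;\\
x,\quad g+tx,\quad t+tg,\quad 1+tx,\quad x,\quad 1+2g,\quad 2x,\quad 1+2tx,\quad 2t+2tg-x .
\end{gather*}
In each line the last element is not in $R_+$.
\end{proof}

Next we lift to $R$ the familiar operation of cutting off an ear, cf.\ \cite{coco,tschabold,bc}.

\begin{lm}\label{lm:cut}
Let $(a_1,\dots,a_n)$ be a word with an ear $a_{k+1}=\dots=a_{l-1}=x_p$, where $l=k+p-1$. Delete these letters and subtract $x_p$ from $a_k$ and $a_l$, as far as they exist. Keep the remaining indices, and denote the new continuants by $\hat f'_{ij}$. Then, for remaining indices $i<j$,
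\[
\hat f_{ij}=\begin{cases}g_p\hat f'_{ij}&\text{if }i\le k\text{ and }l\le j,\\ \hat f'_{ij}&\text{otherwise.}\end{cases}
\]
If the original word is good, then the new sequence is a good word.
\end{lm}

\begin{proof}
Choose $v_0,\dots,v_{n+1}\in R^2$ with $\det(v_0,v_1)=1$ and $v_{i-1}+v_{i+1}=a_iv_i$. Then $\hat f_{ij}=\det(v_i,v_j)$. From $v_l=[p-1]_pv_{k+1}-[p-2]_pv_k$ and its mirror image we obtain
\[
g_pv_l=v_{k+1}-x_pv_k,\qquad g_pv_k=v_{l-1}-x_pv_l .
\]
So the vectors $v_0,\dots,v_k,g_pv_l,\dots,g_pv_{n+1}$ have consecutive determinants $1$ and satisfy the recurrence of the new sequence. This gives the formula.

Suppose that the word is good. By Lemma~\ref{lm:local}(a) or by purity, the modified letters lie in $\Lambda\cup\{0\}$. By the formula they have positive dimension, so they lie in $\Lambda$. The rest follows because multiplication by $g_p$ preserves $R_+$ and $\dim$.
\end{proof}

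Our aim is to show that a word without ears has a continuant of dimension greater than $1$. We will cut the word into pieces and apply the following inequality.

\begin{lm}\label{lm:glue}
Let $m\ge1$. For $0\le j\le m$, let $\bw_j$ be a possibly empty real sequence and let $\ell_j,r_j$ be real numbers. Suppose that $k_j=K(\bw_j)$, $s_j=K(\ell_j,\bw_j)$ and $s'_j=K(\bw_j,r_j)$ satisfy
\begin{equation}\label{eq:piece}
k_j>0,\qquad s_js_j'\ge1,\qquad k_js_j>\tfrac12,\qquad k_js'_j>\tfrac12 .
\end{equation}
If $u_j\ge r_{j-1}+\ell_j$ for $1\le j\le m$, then $K(\bw_0,u_1,\bw_1,\dots,u_m,\bw_m)>1$.
\end{lm}

\begin{proof}
Increasing $\ell_j$ preserves \eqref{eq:piece}, so we may assume $u_j=r_{j-1}+\ell_j$. Let $W_j=(\bw_0,u_1,\dots,u_j,\bw_j)$ and $y_j=(K(W_j),K(W_j,r_j))$. By \eqref{eq:split},
\[
y_j=y_{j-1}M_j,\qquad M_j=\begin{pmatrix}s_j&K(\ell_j,\bw_j,r_j)\\k_j&s'_j\end{pmatrix}.
\]
By \eqref{eq:det} and \eqref{eq:piece}, $M_j$ has determinant $1$ and non-negative entries. The same holds for $A=M_1\cdots M_{m-1}$, so $A_{11}A_{22}\ge1$. Since $y_0=(k_0,s_0')$,
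\[
K(W_m)\ge k_0A_{11}s_m+s'_0A_{22}k_m\ge2\sqrt{k_0s'_0\,k_ms_m}>1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ear}
Let $\bw$ be a non-empty word which is effective or pure. If $\bw$ has no ear, then $\dim K(\bw)>1$.
\end{theorem}

\begin{proof}
The nodes cut $\bw$ into possibly empty strings of simple letters, which we call \emph{runs}. By Lemma~\ref{lm:local}(a) or by purity, and since there is no ear, a non-empty run has the form $x_p^{(d-1)}$ with $2\le d\le p-2$. In particular $p\ge4$. If there is no node, then $\dim K(\bw)=\dim[d]_p>1$. So assume that there is a node.

We will select certain nodes as \emph{separators} and apply Lemma~\ref{lm:glue} to the dimensions of the letters, with the separators as the $u_j$. We regard $\ell_j$ and $r_j$ as \emph{charges} which the piece $\bw_j$ places at its two ends. We must choose them so that \eqref{eq:piece} holds and no separator is charged more than its dimension.

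\medskip
\noindent\emph{Step 1: Standard charges.}
An empty run places the charge $1$ at each end. A run $x_p^{(d-1)}$ places at each end the charge
\[
\rho_p(d)=\frac{\dim[d-1]_p+1}{\dim[d]_p}=\cos\frac\pi p+\sin\frac\pi p\,\tan\frac{d\pi}{2p}.
\]
In both cases $k\ge1$ and $s=s'=1$, so \eqref{eq:piece} holds. The function $\rho_p$ is increasing and convex on $[1,p-2]$, and
\[
\rho_p(1)=1,\qquad\rho_p(2)=2/\lambda_p,\qquad\rho_p(p-2)=\lambda_p .
\]
If $\bw$ is pure, every charge is at most $\lambda_p$ and every node has dimension at least $2\lambda_p$. Taking all nodes as separators finishes the proof in this case. From now on $\bw$ is effective, and (a)--(e) refer to Lemma~\ref{lm:local}.

\medskip
\noindent\emph{Step 2: Special blocks.}
A \emph{special block} is a subword $(b,x,b,x)$ which is followed by $c$, and which either starts $\bw$ or is preceded by a node $z$. Mirror images of this configuration are also special blocks. By (d) and the first word in (e),
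\begin{equation}\label{eq:z}
\text{$z$ contains $x$, and $z$ is not a letter $b$ adjacent to a letter $x$.}
\end{equation}
Every node inside a special block is a letter $b$ adjacent to a letter $x$. So the letters bordering a special block lie in no special block, and special blocks are pairwise disjoint.

The separators are the nodes outside the special blocks. There is at least one, and every piece is a run or a special block. A special block places the charge $6/5$ at its end $b$ and the charge $\sqrt2+1/2$ at its end $x$. This gives
\[
k=1+\sqrt2,\qquad\{s,s'\}=\Big\{\frac{6\sqrt2-4}5,\ \frac{1+\sqrt2}2\Big\},\qquad ss'=\frac{4+\sqrt2}5>1,
\]
so \eqref{eq:piece} holds.

\medskip
\noindent\emph{Step 3: Moving charge.}
Call a separator \emph{critical} if it equals $b_p$ and lies between runs $x_p^{(d-1)}$ and $x_p^{(e-1)}$ with $\{d,e\}=\{2,p-2\}$. Write $\lambda=\lambda_p$. Both runs are pieces with $k=\lambda$. Their standard charges add up to $\lambda+2/\lambda$, which exceeds $\dim b_p$ by $(2-\lambda)/\lambda$. The separators at the far ends of the two runs, as far as they exist, are the \emph{neighbors} of the critical separator. By (c), each neighbor contains $x_p+t$, and if one equals $b_p$, then the other contains $2x_p+t$. For each critical separator we make one of two changes.
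\begin{enumerate}
\item[(I)] If no neighbor equals $b_p$, then on both runs we lower the near charge by $(2-\lambda)/(2\lambda)$ and raise the far charge by $(2-\lambda)/\lambda^2$. Now $\{s,s'\}=\{\lambda/2,\,2/\lambda\}$.
\item[(II)] If a neighbor equals $b_p$, then on the run on the opposite side we lower the near charge by $(2-\lambda)/\lambda$ and raise the far charge by $(2-\lambda)/(\lambda(\lambda-1))$. Now $\{s,s'\}=\{\lambda-1,\,1/(\lambda-1)\}$.
\end{enumerate}
Condition \eqref{eq:piece} persists, because $\lambda^2/2\ge1$ and $\lambda(\lambda-1)\ge2-\sqrt2>1/2$. A modified run never has $b_p$ at its far end. Hence no run is modified twice, and each critical separator is now charged exactly its dimension.

We call the increases in (I) and (II) \emph{surcharges}. We also view the charge $\sqrt2+1/2$ of a special block as the standard charge of the run $(x)$ plus a surcharge $1/2$. Then the following holds.
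\begin{enumerate}
\item[($*$)] A separator receiving a surcharge from a run of letters $x_p$ contains $x_p+t$ and differs from it. Unless the surcharge comes from (I), the separator contains $2x_p+t$. Every surcharge is at most $1/2$, except that it equals $1$ in (II) with $p=4$.
\end{enumerate}

\medskip
\noindent\emph{Step 4: The other separators.}
Let $a$ be a separator which is not critical. A side of $a$ is a \emph{$p$-side} if the adjacent letter is $x_p$. In this case $a$ contains $x_p$, and the charge from this side is at most $\lambda_p$ plus the surcharge, if any. Any other side is \emph{bare} and has charge $1$ or $6/5$; if the charge is $6/5$, then $a$ satisfies \eqref{eq:z}. Note that every letter other than $t$ has dimension at least $\sqrt2$, and every node has dimension at least $2$.

\smallskip
\emph{Case 1: both sides are bare.} Either the total charge is $2$, or $a$ contains $x$ and $\dim a\ge1+\sqrt2>12/5$.

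\smallskip
\emph{Case 2: one side is bare, with charge $\beta$, and the other is a $p$-side, with surcharge $\sigma\ge0$.} Put $\alpha=a-x_p\in\Lambda$. It suffices to show $\dim\alpha\ge\beta+\sigma$. This is clear if $\sigma=0$ and $\beta=1$. If $\sigma=0$ and $\beta=6/5$, then $\alpha\ne t$ by \eqref{eq:z}, so $\dim\alpha\ge\sqrt2$. If $0<\sigma\le1/2$, then $\dim\alpha\ge2$ by ($*$). If $\sigma=1$, then $\alpha$ contains $x+t$ by ($*$), and $1+\sqrt2>11/5$.

\smallskip
\emph{Case 3: there are a $p$-side and a $q$-side, and $a$ contains $x_p+x_q$.} Let $\sigma,\sigma'\ge0$ be the surcharges and $\alpha=a-x_p-x_q$. It suffices to show $\dim\alpha\ge\sigma+\sigma'$. Suppose that this fails. Then there is a surcharge, so $\alpha$ contains $t$ by ($*$). As $\sigma+\sigma'\le2$, we get $\alpha=t$ and $\sigma+\sigma'>1$. By symmetry, the left surcharge is $1$ and the right one is positive. By ($*$), $p=q=4$ and $a=c$. Thus $a$ occurs in a subword
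\[
(b,x,b,x,c,x,b,x)
\]
whose third letter is a critical separator. The first four letters therefore do not form a special block, so they are preceded by a simple letter. This letter is $x$ by (a), since $t$ would be an ear. We obtain the second word in (e), a contradiction.

\smallskip
\emph{Case 4: both sides are $p$-sides and $a(p)=1$.} Let the adjacent runs be $x_p^{(d-1)}$ and $x_p^{(e-1)}$, and write $\lambda=\lambda_p$, $\rho=\rho_p$. By (b) we have $d+e\le p$, so convexity gives
\[
\rho(d)+\rho(e)\le\rho(2)+\rho(p-2)=\lambda+2/\lambda\le\lambda+\sqrt2 .
\]
If there are surcharges, then by ($*$) they come from (I) and $\dim a\ge\lambda+2$. The total charge is then at most
\[
\lambda+\frac2\lambda+\frac{2(2-\lambda)}{\lambda^2}=\lambda+\frac4{\lambda^2}\le\lambda+2 .
\]
If there is no surcharge and $a\ne b_p$, then $\dim a\ge\lambda+\sqrt2$, as required. Finally let $a=b_p$. If $d+e<p$, then $\rho(d)+\rho(e)\le\rho(1)+\rho(p-2)=1+\lambda$. If $d+e=p$, then $d,e\ge3$, as $a$ is not critical. Hence $p\ge6$, $\lambda^2\ge3$, and
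\[
\rho(d)+\rho(e)\le\rho(3)+\rho(p-3)=\lambda+\frac2{\lambda^2-1}\le\lambda+1 .
\]

These cases are exhaustive, and Lemma~\ref{lm:glue} gives $\dim K(\bw)>1$.
\end{proof}

\begin{cor}\label{cor:ge1}
Every good word $\bw$ satisfies $\dim K(\bw)\ge1$.
\end{cor}

\begin{proof}
Cut off ears by Lemma~\ref{lm:cut} until none is left. The result is empty or is covered by Theorem~\ref{thm:ear}.
\end{proof}

\section{Friezes and matchings from dissections}\label{sec:matchings}

Consider the strip $\mathbb R\times[0,1]$ with \emph{lower vertices} $i=(i,0)$, $i\in\ZZ$, and a possibly empty set of \emph{upper vertices} on the other boundary. Arcs join vertices and are taken up to isotopy; boundary segments are not arcs. An arc is \emph{lower} if both its ends are lower vertices, and \emph{bridging} if it joins the two boundaries. We do not need the asymptotic arcs of \cite{bpt}, since their limit points can be treated as extremal upper vertices.

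\begin{defn}
A \emph{dissection of the strip} is a set of pairwise non-crossing arcs such that each lower vertex lies on finitely many of them, and each region incident with a lower vertex is a polygon with finitely many sides. These regions are the \emph{cells}, and $|P|\ge3$ is the number of sides of a cell $P$. The \emph{quiddity row} of the dissection is given by
\begin{equation}\label{eq:quiddity}
a_i=\sum_{P\ni i}x_{|P|}.
\end{equation}
For $i<j$, let $\mathcal M_{ij}$ be the set of \emph{matchings}, that is, maps $\mu$ assigning to each of $i+1,\dots,j-1$ an incident cell, such that each cell $P$ is used at most $|P|-2$ times.
\end{defn}

For triangulations these are the matchings of \cite{bci,bpt}. Weighted matchings on dissected polygons appear in \cite{bess}. The Chebyshev weights below are due to Banaian and Chen \cite[Section 6]{bc}, who treat the real entries of periodic friezes. We need the formula in $R$.

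\begin{theorem}\label{thm:matchings}
The quiddity row of a dissection $D$ of the strip defines an effective infinite frieze, with
\begin{equation}\label{eq:matching}
\hat f_{ij}=\sum_{\mu\in\mathcal M_{ij}}\ \prod_P\big[\,|\mu^{-1}(P)|+1\,\big]_{|P|}\qquad(i<j).
\end{equation}
For $j\ge i+2$, we have $f_{ij}=1$ if and only if $(i,j)$ is an arc of $D$.
\end{theorem}

\begin{proof}
We prove \eqref{eq:matching}, together with $\mathcal M_{ij}\neq\varnothing$, by induction on $j-i$. The case $j=i+1$ is trivial.

Suppose that $D$ has an arc with both ends in $[i,j]$. An innermost such arc $(k,l)$ bounds a cell $P$ with vertices $k,\dots,l$. Every matching sends $k+1,\dots,l-1$ to $P$. This exhausts $P$ and contributes the factor $g_{|P|}$. So both claims follow from Lemma~\ref{lm:cut} and induction, applied to the dissection with $P$ cut off.

Now suppose that there is no such arc. Two successive vertices of a cell $P$ in $[i,j]$ are joined by a side of $P$, which must be a boundary segment. So $P$ meets $[i,j]$ in an interval. This interval has at most $|P|-1$ elements, since otherwise its ends would be joined by an arc. Sending each $k$ to the cell containing the segment $(k,k+1)$ therefore defines a matching. Also, the bound in the definition of a matching may be dropped in \eqref{eq:matching}, because a map violating it has a factor $[p]_p=0$.

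It remains to check this unrestricted formula. We do so for any finite interval $J\subset\ZZ$ covered by finitely many non-empty intervals $J_P$, with weights $x_{|P|}$, such that two consecutive points of $J$ lie in exactly one common $J_P$, and an interior point of one $J_P$ lies in no other. Use induction on $\sum_P|J_P|$. If no point lies in two intervals, there is at most one interval, and the formula reads $K(x_p^{(n)})=[n+1]_p$. Otherwise let $k$ lie in several intervals. Divide these into two non-empty classes, so that the one extending to the left of $k$, if any, is in the first class, and the one extending to the right, if any, is in the second. This splits $a_k$ as $a+a'$. By induction, the two products in \eqref{eq:split} are the sums over the maps $\mu$ with $\mu(k)$ in the first and in the second class, respectively. This proves \eqref{eq:matching}.

It follows that $\hat f_{ij}\in R_+\setminus\{0\}$ for all $i<j$, and by \eqref{eq:det} we have an effective infinite frieze. For the last assertion, cut off cells as above until no arc has both ends in $[i,j]$. This does not change $f_{ij}$. If $(i,j)$ was an arc, the remaining word between $i$ and $j$ is empty, so $f_{ij}=1$. Otherwise it is non-empty and effective. It has no ear, as an ear would give a cell with all vertices in $[i,j]$. So $f_{ij}>1$ by Theorem~\ref{thm:ear}.
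\end{proof}

\begin{remark}\label{rem:embed}
Any dissected polygon with vertices $0,\dots,N-1$ occurs inside a dissection of the strip. Indeed, join all lower vertices to a single upper vertex, attach the polygon by its side $(0,N-1)$ to a lower boundary segment, and renumber. The sums \eqref{eq:quiddity} at $1,\dots,N-2$ are the same in the polygon and in the strip.
\end{remark}

\section{Classification of finite friezes}\label{sec:finite}

By \cite[Theorem B and Construction 0.3]{hj}, for every dissected $N$-gon the numbers $\sum_{P\ni i}\lambda_{|P|}$, repeated periodically, form the quiddity row of a finite frieze of order $N$, and distinct dissections give distinct friezes. We now determine the image of this map.

\begin{prop}\label{prop:polygon}
Let $(a_1,\dots,a_n)$, $n\ge1$, be a good word with $f_{0,n+1}=1$. Then the diagonals $(i,j)$ with $f_{ij}=1$ form a dissection of the polygon with vertices $0,\dots,n+1$, and \eqref{eq:quiddity} holds for $1\le i\le n$.
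\end{prop}

\begin{proof}
We use induction on $n$. By Theorem~\ref{thm:ear} there is an ear $(a_{k+1},\dots,a_{l-1})=x_p^{(p-2)}$, and $f_{kl}=1$.

A diagonal $(i,j)$ with an end strictly between $k$ and $l$ has $f_{ij}>1$. Indeed, if both its ends are in $[k,l]$, then $f_{ij}=\dim[j-i]_p$ with $2\le j-i\le p-2$. Otherwise it crosses $(k,l)$, and $f_{ij}\ge2$ by \eqref{eq:ptolemy} and Corollary~\ref{cor:ge1}.

If the ear is the whole word, we obtain an undissected $p$-gon. If not, cut it off by Lemma~\ref{lm:cut}, apply the induction hypothesis, and attach a $p$-gon along the side $(k,l)$.
\end{proof}

\begin{theorem}\label{thm:finite}
A finite frieze comes from a dissected polygon if and only if it is effective. Thus the dissections of an $N$-gon are in bijection with the effective finite friezes of order $N$.
\end{theorem}

\begin{proof}
For a dissected $N$-gon, any $N-2$ consecutive quiddity entries form an effective word, by Remark~\ref{rem:embed} and Theorem~\ref{thm:matchings}.

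Conversely, let $\F$ be effective of order $N$. The word $(a_1,\dots,a_{N-2})$ is good and $f_{0,N-1}=1$. Proposition~\ref{prop:polygon} gives a dissected $N$-gon whose frieze has the same $a_1,\dots,a_{N-2}$, hence the same entries $f_{0j}$. These entries determine a finite frieze through the diamond rule, so the two friezes agree.
\end{proof}

The second half of the proof applies equally to pure quiddity rows. It then gives \cite[Theorem A]{hj} without the use of Hecke groups.

\section{A characterization of infinite friezes}\label{sec:infinite}

Let $\F$ be an infinite frieze of type $\Lambda$ which is effective or has a pure quiddity row. All finite subwords of its quiddity row are then good.

A \emph{unit arc} is a pair $(i,j)$ with $j\ge i+2$ and $f_{ij}=1$. Unit arcs do not cross, by \eqref{eq:ptolemy} and Corollary~\ref{cor:ge1}. Directly beneath each of them lies a polygon, which we call an \emph{inner cell}. The \emph{core} $C$ of $\F$ is the set of integers lying strictly beneath no unit arc. For $i\notin C$, Proposition~\ref{prop:polygon} shows that $a_i$ is the sum of the $x_{|P|}$ over the inner cells at $i$. For $i\in C$ we put
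\[
\bar a_i=a_i-\sum_{P\ni i,\ P\text{ inner}}x_{|P|},
\]
and call $(\bar a_i)_{i\in C}$ the \emph{reduced row}. In the periodic case this corresponds to the skeletal reduction of \cite{bcjkt,bc}.

\begin{lm}\label{lm:core}
Each vertex lies on finitely many unit arcs. If $C\ne\varnothing$, then every $i\in C$ has a predecessor $i^-$ and a successor $i^+$ in $C$, and
\[
f_{i,i^+}=1,\qquad\bar a_i\in\Lambda,\qquad\dim\bar a_i=f_{i^-,i^+}.
\]
The finite subwords of the reduced row are good and have no ears.
\end{lm}

\begin{proof}
Let $(i,j)$ be a unit arc. In a sufficiently long subword of the quiddity row, the cells beneath $(i,j)$ can be cut off one at a time, innermost first, by Lemma~\ref{lm:cut}. The letter at $i$ stays in $\Lambda$, and it loses one summand for each unit arc $(i,j')$ with $j'\le j$. So only finitely many unit arcs leave $i$ to the right. The same holds on the left.

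Let $i\in C$, and let $j>i$ be maximal with $f_{ij}=1$. A unit arc $(k,l)$ with $k<j<l$ would cover $i$ if $k<i$, contradict maximality if $k=i$, and cross $(i,j)$ if $k>i$. Hence $j\in C$ and $j=i^+$. Predecessors are found in the same way.

Cutting off all inner cells between two elements of $C$ leaves a subword of the reduced row. By Lemma~\ref{lm:cut} this is a good word, and the numbers $f_{kl}$ with $k,l\in C$ are unchanged. An ear in it would give a unit arc covering an element of $C$.
\end{proof}

In particular, the reduced row can be read directly from the entries of $\F$. Suppose that $C\ne\varnothing$. As adjacent letters contain a common $x_p$ and there are no ears, the reduced row has infinitely many nodes in both directions. A \emph{gap} is the part of the reduced row from one node to the next, both included. Its \emph{list} is the set of all $p$ such that every letter of the gap contains $x_p$. Each list is finite, and it is non-empty by Lemma~\ref{lm:local}(a) or by purity.

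\begin{defn}\label{def:jam}
A \emph{jam} consists of $k\ge1$ successive nodes $z_1,\dots,z_k$ of the reduced row and integers $p_1,\dots,p_k$, with $p_h\ne p_{h+1}$, such that $z_h(p_h)=1$ for all $h$, and the $k+1$ gaps meeting these nodes have the lists
\[
\{p_1\},\ \{p_1,p_2\},\ \dots,\ \{p_{k-1},p_k\},\ \{p_k\}.
\]
A frieze with empty core has no jam.
\end{defn}

A \emph{labeling} of a string of successive gaps assigns to each gap an element of its list, in such a way that two gaps meeting in a node $z$ have the same label $p$ only if $z(p)\ge2$.

\begin{lm}\label{lm:jam}
The gaps meeting a jam admit no labeling. If there is no jam, then the sequence of all gaps admits a labeling.
\end{lm}

\begin{proof}
In a jam, the first $k$ labels are forced in turn to be $p_1,\dots,p_k$, and no label is left for the last gap.

Suppose that the sequence of all gaps has no labeling. The lists are finite, so by compactness some finite string $G_0,\dots,G_k$ has none. Take a shortest one; then $k\ge1$. Let $L_h$ be the list of $G_h$, let $z_h$ be the node shared by $G_{h-1}$ and $G_h$, and let $S_h$ be the set of labels of $G_h$ occurring in labelings of $G_0,\dots,G_h$. Then $S_0=L_0$, $S_k=\varnothing$, and $S_h\ne\varnothing$ for $h<k$.

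For $h\ge1$ we have $S_h\ne L_h$, since otherwise a labeling of the shorter string $G_h,\dots,G_k$ would extend to $G_0,\dots,G_k$. Choose $p_h\in L_h\setminus S_h$. Then necessarily $S_{h-1}=\{p_h\}$ and $z_h(p_h)=1$, and so $S_h=L_h\setminus\{p_h\}$. This describes a jam.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For any infinite frieze $\F$ of positive real numbers, the following are equivalent.
\begin{enumerate}
\item[(i)] $\F$ comes from a dissection of the strip.
\item[(ii)] For every $n$, any $n$ consecutive quiddity entries of $\F$ occur consecutively in the quiddity row of an effective finite frieze of order at least $n+2$.
\item[(iii)] $\F$ is effective and has no jam.
\end{enumerate}
In every dissection realizing $\F$, the lower arcs are the unit arcs, and the entries of $\F$ are the dimensions of the matching sums \eqref{eq:matching}.
\end{theorem}

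\begin{proof}
The last sentence is Theorem~\ref{thm:matchings}.

(i)$\Rightarrow$(ii). The cells incident with at least one of $i,\dots,j$ are finite in number and connected through common arcs. As every arc separates the strip, they form a dissected polygon. It has $i-1,\dots,j+1$ as consecutive vertices, and the sums \eqref{eq:quiddity} at $i,\dots,j$ are unchanged. Its frieze is effective by Theorem~\ref{thm:finite}.

(ii)$\Rightarrow$(iii). Clearly $\F$ is effective. Suppose that $C\ne\varnothing$, and let $k<l$ be in $C$. By Theorem~\ref{thm:finite} and Remark~\ref{rem:embed}, some dissection $D$ of the strip has the same quiddity entries as $\F$ at $k,\dots,l$. By Theorem~\ref{thm:matchings}, its arcs within $[k,l]$ are the unit arcs of $\F$ within $[k,l]$. So for $i\in C$ with $k<i<l$, the pairs $(i^-,i)$ and $(i,i^+)$ are arcs or boundary segments, and $\bar a_i$ is the sum of the $x_{|P|}$ over the cells of $D$ at $i$ which lie between these two.

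The first of these cells lies directly above $(i^-,i)$, and the last lies directly above $(i,i^+)$. They coincide if $\bar a_i$ is simple, and are distinct if $\bar a_i$ is a node. Thus a single cell lies above each gap strictly between $k$ and $l$, and the sizes of these cells form a labeling. Since $k,l$ were arbitrary, there is no jam, by Lemma~\ref{lm:jam}.

(iii)$\Rightarrow$(i). Draw all unit arcs. If $C=\varnothing$, they already form a dissection with the required quiddity row, and no upper vertices are needed.

Otherwise choose a labeling of all gaps. If the gaps at a node $z$ have labels $p$ and $q$, then $z$ contains $x_p+x_q$. Order the summands of $z$ so that the label of the left gap comes first and that of the right gap comes last. Now take the following polygons.
\begin{itemize}
\item For a gap with label $p$ and $d+1$ letters, take a $p$-gon whose lower vertices are the corresponding $d+1$ elements of $C$. As there is no ear, $d\le p-2$, so this polygon has $p-d-1\ge1$ upper vertices.
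\item For each summand $x_q$ of a node $\bar a_i$ other than the first and the last, take a $q$-gon with the single lower vertex $i$ and $q-1$ upper vertices.
\end{itemize}
Each of these polygons has a left and a right bridging side. Arrange them from left to right, in the chosen order at each node, and glue the right bridging side of each to the left bridging side of the next. The upper vertices are then ordered like an interval of $\ZZ$, and we place them accordingly on the upper boundary. The bridging sides and the unit arcs form a dissection of the strip. At $i\in C$ the new cells contribute exactly $\bar a_i$, so its quiddity row is that of $\F$.
\end{proof}

The construction also recovers the realization theorem of \cite{chj}, and for $p=3$ that of \cite{bpt}.

\begin{cor}\label{cor:pure}
An infinite frieze whose quiddity entries are integer multiples of $\lambda_p$ is effective, has no jam, and comes from a dissection of the strip all of whose cells are $p$-gons.
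\end{cor}

\begin{proof}
The quiddity row is pure, so Lemma~\ref{lm:core} applies. Every node contains $2x_p$, so there is no jam. The proof of (iii)$\Rightarrow$(i) needs nothing more, and effectiveness then follows from Theorem~\ref{thm:matchings}.
\end{proof}

An effective frieze with jams is still realizable in a weaker sense, modeled on the quotient dissections of \cite{bc}.

\begin{cor}\label{cor:quotient}
The quiddity row of every effective infinite frieze is obtained from that of a dissection of the strip by counting, at certain lower vertices, one pair of cells of equal size as a single cell.
\end{cor}

\begin{proof}
We may assume $C\ne\varnothing$. Choose any element from each list. Wherever the two gaps at a node $z$ receive the same $p$ with $z(p)=1$, replace $z$ by $z+x_p$. Then carry out the construction above.
\end{proof}

We do not claim a converse to Corollary~\ref{cor:quotient}. The next example shows that jams really occur in effective friezes, and that their length is unbounded.

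\begin{ex}\label{ex:jam}
For $k\ge1$, consider the row $(\dots,2x,2x,b^{(k)},2x,2x,\dots)$. If $k$ is even, it comes from a dissection with one bridging arc at each lower vertex: triangles and quadrilaterals alternate between the letters $b$, and all other cells are quadrilaterals. If $k$ is odd, replace the first $b$ by $x$. The new row comes from a similar dissection, in which one quadrilateral has three lower vertices. By \eqref{eq:add}, adding $t$ back preserves effectiveness and positivity.

So the row defines an effective infinite frieze for every $k$. It has no ears, hence no unit arcs. The gaps meeting the letters $b$ have the lists $\{4\},\{3,4\},\dots,\{3,4\},\{4\}$. For odd $k$ this is a jam, and the frieze comes from no dissection.
\end{ex}

\section{Periodic friezes}\label{sec:periodic}

A dissection of an annulus or of a once-punctured disc into polygons lifts to a periodic dissection of the strip, where the outer boundary lifts to the lower boundary and the puncture to a single upper vertex. Its frieze is by definition that of the lift.

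\begin{theorem}\label{thm:periodic}
Let $\F$ be an infinite frieze whose quiddity row has period $n$. Then $\F$ is effective and has no jam if and only if it comes from a dissection of an annulus or a once-punctured disc with $2n$ vertices on the outer boundary. In general $2n$ cannot be replaced by $n$.
\end{theorem}

\begin{proof}
One direction follows from Theorem~\ref{thm:main}. Suppose that $\F$ is effective and has no jam. A unit arc $(i,j)$ has $j-i\le n$, since otherwise it would cross $(i+n,j+n)$. So either there are no unit arcs, or there is a longest one, whose ends lie in the core. Thus $C\ne\varnothing$, and the gaps and their lists are invariant under translation by $n$.

We claim that there is a labeling of period $2n$. For a gap $G$, let $S_G$ be the set of labels of $G$ occurring in labelings of all gaps. These sets are non-empty and $n$-periodic. If some $S_G$ has one element, any labeling takes the same value on $G$ and on its translate by $n$. Repeating the part between them gives a labeling of period $n$.

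Otherwise choose two-element subsets of the $S_G$, with period $n$. Modulo $2n$ the gaps form a cycle of even length, and we use the standard argument that even cycles are $2$-choosable \cite{ert}. If all the subsets are equal, alternate their two elements. If not, start at a gap having an element which is not in the subset of its predecessor. Choose that element, and go round the cycle, each time choosing a label different from the previous one. In both cases adjacent gaps have different labels, which proves the claim.

Now perform the construction of Theorem~\ref{thm:main} with period $2n$. Take the dissected polygon between a bridging arc and its translate by $2n$, and identify these two arcs. This gives a punctured disc if their upper ends coincide, and an annulus otherwise.

Finally, the constant row $a_i=b$ has period $1$ and is realized by alternating triangles and quadrilaterals. It has no unit arcs, and each of its labelings alternates between $3$ and $4$. By the proof of (ii)$\Rightarrow$(iii), a realization of period $1$ would give a constant labeling, so there is none.
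\end{proof}

\end{document}
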